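\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cq}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}

\title{Cholesteric Liquid Crystals with Disparate Elastic Constants\\ in Two and Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a Ginzburg--Landau model for cholesteric liquid crystals in which a departure from the preferred twist $q$ costs much more than any other deformation. Golovaty, Novack and Sternberg posed the model in two dimensions and analyzed a one-dimensional version. For every smooth bounded domain in dimension two or three and every smooth boundary director $u_0$, we prove that the minimal energy is
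\[
\frac{q\e}{2}\int_{\partial\Omega}\log\frac{1}{\e+|u_0\times\nu|^2}+O(\e),
\]
where $\e$ measures the ratio of the elastic constants and $\nu$ is the normal. It follows that $n\cdot\curl n=q$ has a unit $H^1$ solution with trace $u_0$ if and only if $\log|u_0\times\nu|$ is integrable. We prove compactness of minimizers, show that the $\Gamma$-limit has neither a twist term nor a jump term, and show that planar minimizers must oscillate on the scale of the pitch. Finally, we show that the number of cholesteric layers can change along an $H^1$-continuous path on which the twist is identically $q$.
\end{abstract}

\noindent\emph{Keywords:} cholesteric liquid crystal, Gamma-convergence, boundary layer, contact structure.

\section{Introduction}

The subject of this article is the behavior as $\e\to0$ of the variational problem
\begin{equation}\label{vp}
\inf_{\A}E_\e(u),
\end{equation}
where
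\begin{gather}
E_\e(u)=\int_\Omega\frac\e2|\nabla u|^2+\frac1{4\e}(|u|^2-1)^2+\frac L2(u\cdot\curl u-q)^2,\label{E}\\
\A:=\{u\in H^1(\Omega;\R^3):\ u|_{\partial\Omega}=u_0\}.
\end{gather}
Here $\Omega\subset\R^d$, $d\in\{2,3\}$, is a smooth bounded open set, $L$ and $q$ are positive, and $u_0:\partial\Omega\to\Sp^2$ is smooth. When $d=2$, fields are regarded as independent of $x_3$. We write
\[
\T(u):=u\cdot\curl u
\]
for the twist, and we call a field $n$ \emph{exact} if $|n|=1$ and $\T(n)=q$ almost everywhere.

The functional \eqref{E} is a relaxation of the Oseen--Frank energy
\begin{equation}\label{OF}
F_{OF}(n)=\frac12\int_\Omega K_1(\dive n)^2+K_2(\T(n)-q)^2+K_3|n\times\curl n|^2,\qquad |n|=1,
\end{equation}
in the regime where the twist constant $K_2$ dominates. We omit the saddle-splay term, which is determined by $u_0$. Without boundary conditions, \eqref{OF} is minimized by the \emph{helices}, the images under rigid motions of $(\cos qx_3,-\sin qx_3,0)$.

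Golovaty, Sternberg and Venkatraman \cite{GSV} studied the nematic analog of \eqref{E}, in which splay dominates. Their candidate for the $\Gamma$-limit is the sum of a bulk energy and a wall energy. Golovaty, Novack and Sternberg \cite[(1.7)--(1.9)]{GNS} then posed \eqref{vp} for $d=2$, and observed fingerprint textures in simulations. Their theorems concern a reduction to one variable and two components. There the $\Gamma$-limit is a twist energy plus a fixed cost per jump, and states with different winding numbers are separated by barriers of order one. They also pointed out that a third component makes the one-dimensional problem degenerate \cite[Remark 3.4]{GNS}. To our knowledge, not even the order of magnitude of \eqref{vp} has been determined for general data when $d\ge2$. Minimizers of \eqref{OF} with comparable constants are studied in \cite{Bed}. The regime in which $K_2$ and $K_3$ are both large appears in \cite{BCLP}; it penalizes all of $\curl n-qn$ and is far more rigid than ours.

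The planes orthogonal to a smooth exact field form a contact structure, and this leads to topological restrictions. Machon \cite{Mac} showed that the number of cholesteric layers cannot change along a smooth deformation with nonvanishing twist. Pollard and Alexander \cite{PA} used a theorem of Eliashberg and Thurston \cite{ET} to show that normal anchoring on a sphere obstructs textures of a single handedness, even with point defects. These results concern the sign of the twist of regular fields. They do not determine how much energy the obstructions cost in $H^1$.

Our principal result is Theorem \ref{main} in Section 2. It gives the value of \eqref{vp} up to $O(\e)$ for all smooth data in both dimensions. The only obstruction that survives above order $\e$ is normal anchoring, and its cost is an explicit boundary integral. The lower bound, proved in the same section, comes from completing a square in the manner of Bogomolny, with the weight of Hardy's inequality.

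The upper bound requires exact fields with nearly arbitrary boundary values. In Section 3 we join two prescribed traces by a thin wall in which the twist is exactly $q$, cf.\ Proposition \ref{wall}. The wall contains singular lines of finite energy, and this is how it escapes the restrictions of contact topology. In Section 4 two such walls connect the boundary data to a logarithmic spiral, and the spiral to a helix.

Section 5 draws the consequences. Theorem \ref{gconv} gives a necessary and sufficient condition for solvability of the Dirichlet problem for $\T(n)=q$. It also shows that the $\Gamma$-limit of $E_\e$ vanishes on all unit fields, in contrast with \cite{GNS,GSV}. Minimizers are nevertheless compact, by Theorem \ref{cpt}. By Theorem \ref{fingers}, for $d=2$ their third component changes sign in every disc whose radius exceeds an explicit fraction of the pitch, as it does in a fingerprint texture.

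In Section 6 we connect states with different numbers of layers by paths of exact fields, so that the barrier between them is $O(\e)$. Section 7 treats \eqref{OF} as $K_2\to\infty$. We do not decide whether the labyrinths computed in \cite{GNS} persist as local minimizers when $\e\to0$.

\section{The minimal energy and its lower bound}

Let $y$ be the distance to $\partial\Omega$. In a thin collar $\{y<\delta\}$ we use coordinates $(x,y)$ with $x\in\partial\Omega$, and we set $\nu=\nabla y$. Functions on $\partial\Omega$ are extended to be independent of $y$. Define
\[
\Sigma_\pm:=\{x\in\partial\Omega:u_0=\pm\nu\},\qquad\Sigma:=\Sigma_+\cup\Sigma_-,\qquad
I_\e:=\int_{\partial\Omega}\log\frac1{\e+|u_0\times\nu|^2}\,d\mathcal H^{d-1}\quad(\e\ge0).
\]
Weak $H^1$ convergence of $u_j$ to $u$ implies $\T(u_j)\to\T(u)$ in distributions. Hence \eqref{vp} has a minimizer by the direct method.

\begin{theorem}\label{main}
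For $d=2,3$ and every smooth $u_0:\partial\Omega\to\Sp^2$,
\[
\min_\A E_\e=\frac q2\,\e I_\e+O(\e)\qquad\text{as }\e\to0.
\]
In particular, $\min_\A E_\e=\big(\frac q2\mathcal H^{d-1}(\Sigma)+o(1)\big)\,\e|\log\e|$.
\end{theorem}

\begin{remark}
Near a flat boundary with normal anchoring, regard the tangential part of the director as a complex function $w(y)$. With the appropriate orientation the twist is $\operatorname{Im}(\bar ww')$. The spiral $w=\sqrt{2qy}\,e^{\frac i2\log y}$ has twist $q$ and $|w'|^2=q/y$. The theorem says that this profile, started at height $\e+|u_0\times\nu|^2$, is optimal up to $O(\e)$.
\end{remark}

The theorem follows from the next two propositions. Its last assertion then follows by dominated convergence.

\begin{proposition}\label{lower}
For each compact $G\subset\overline\Omega\setminus\Sigma$ there is a constant $C$ such that, for small $\e$ and all $u\in\A$ with $E_\e(u)\le1$,
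\[
\frac1\e E_\e(u)\ge\frac q2I_\e+\frac1C\int_G|\nabla u|^2-C.
\]
\end{proposition}

\begin{proposition}\label{upper}
For small $\e$ there are $u_\e\in\A$ with $|u_\e|=1$ and
\[
\int_\Omega|\nabla u_\e|^2\le qI_\e+C,\qquad\int_\Omega(\T(u_\e)-q)^2\le C\e,\qquad\int_\Omega(\dive u_\e)^2\le C,
\]
where $C$ is independent of $\e$.
\end{proposition}

We prove the first proposition now, and the second in Sections 3 and 4.

\begin{proof}[Proof of Proposition \ref{lower}]
On $N=\{|u_0\cdot\nu|>1/2,\ 0\le y<\delta\}$ put $s=\operatorname{sgn}(u_0\cdot\nu)$ and $v=u-s\nu$. Let $0\le\zeta\le1$ be smooth, compactly supported in $N$, and equal to $1$ near $\Sigma$. For a constant $K\ge1$ to be chosen and $\e\le1/K$, set
\[
\sigma=|u_0\times\nu|^2+K\e,\qquad t=y+\sigma,\qquad m=\frac{\zeta}{2t}.
\]
Constants $C$ will not depend on $K$, and all integrals involving $v$ are over $N$. Since $t\ge1/C$ where $\zeta\neq1$, and $|\nabla\sigma|\le C\sqrt\sigma$, we have
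\begin{equation}\label{m}
|\dive(m\nu)+2m^2|\le C(1+m),\qquad|\nabla m\times\nu|\le C\Big(1+\frac{\sqrt\sigma}{t^2}\Big),\qquad\int_\Omega m^2\le\frac C\e.
\end{equation}
Moreover $2\int_\Omega m\ge I_\e-C_K$, and $|v|^2\le C\sigma$ at $y=0$. The assumption $E_\e(u)\le1$ gives $\|u\|_{L^4}\le C$.

\emph{Completing the square.} Fix a radial $H\in C_c^\infty(\R^3\setminus\{0\})$ with $|\nabla H|\le1$ and $H(z)=|z|-1$ near $\Sp^2$. Let $p=(\nabla H)(u)$, which is parallel to $u$. Define $3\times3$ matrices by
\[
B\xi=v\times\xi+(\nu\cdot\xi)v,\qquad A=(I-p\otimes p)B,\qquad R=\nabla u-mA,
\]
with $R=\nabla u$ outside $N$. We have $|B|^2=3|v|^2$ and $B^Tp=p\times v+(p\cdot v)\nu$. As $p\times v=-s\,p\times\nu$ is orthogonal to $\nu$, it follows that $|B^Tp|=|p||v|$. Hence
\[
|A|^2=\big(2+(1-|p|^2)^2\big)|v|^2\le2|v|^2+C(|u|^2-1)^2.
\]
Since $\curl\nu=0$ and $\partial_y\nu=0$,
\[
A:\nabla u=\T(u)-s\dive(v\times\nu)+\tfrac12\partial_y|v|^2-\nabla\big(H(u)\big)\cdot B^Tp.
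\]
We insert these into $|\nabla u|^2=|R|^2+2mA:\nabla u-m^2|A|^2$ and integrate by parts. As $H(u_0)=0$, the only boundary term is $-\int_{\partial\Omega}m|v|^2\ge-C$. By \eqref{m},
\begin{equation}\label{square}
\begin{split}
\int_\Omega|\nabla u|^2\ge{}&\int_\Omega\big(|R|^2+2m\T(u)\big)-C-C\int\Big(m|v|^2+\frac{\sqrt\sigma\,|v|}{t^2}\Big)\\
&-C\int m^2(|u|^2-1)^2-2\int|H(u)|\,|\dive(mB^Tp)|.
\end{split}
\end{equation}

\emph{The error terms.} We estimate them in terms of
\[
X:=1+\int_\Omega|R|^2+\frac{(|u|^2-1)^2}{\e^2}+\frac{(\T(u)-q)^2}\e.
\]
Since $v\cdot A\nu=|v|^2-(p\cdot v)^2$, we have $\partial_y|v|\le|R|+|v|/(2t)$. Integrating along normals,
\[
\frac{|v|}{\sqrt t}\le C+\Big(\log\frac t\sigma\Big)^{1/2}\Big(\int_0^\delta|R|^2\,dy\Big)^{1/2},
\]
and therefore
\begin{equation}\label{hardy}
\int\frac{\sqrt\sigma\,|v|}{t^2}\le C\sqrt X,\qquad\int\frac{\sigma^2|v|^2}{t^4}\le CX.
\end{equation}
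Next, $\T(u)=\sum_j\partial_ju\cdot(u\times e_j)$, while $\sum_jAe_j\cdot(u\times e_j)=2u\cdot v=|v|^2+|u|^2-1$. Thus
\[
m|v|^2\le|\T(u)|+\sqrt2\,|u||R|+m\big||u|^2-1\big|,
\]
and $m\le1/(K\e)$ gives $\int m|v|^2\le C\sqrt X$.

The vector $B^Tp$ is a Lipschitz function of position and of $u$, and $|\nabla u|\le|R|+C|v|/t$. Hence
\[
|\dive(mB^Tp)|\le C\Big(\frac{|v|}{t^2}+\frac{1+|R|}t\Big).
\]
By \eqref{hardy} and $K\e\le\sigma\le t$, the $L^2$ norm of this function is at most $C\sqrt X/(K\e)$. Also $\|H(u)\|_{L^2}\le C\e\sqrt X$. So the second line of \eqref{square} is at least $-CX/K$. Finally, \eqref{m} gives $\int2m\T(u)\ge qI_\e-C_K-C\sqrt X$.

Adding the other two terms of the energy to \eqref{square}, we obtain
\[
\frac2\e E_\e(u)\ge qI_\e+\Big(\min\{\tfrac12,L\}-\frac CK\Big)X-C\sqrt X-C_K.
\]
Now fix $K$ large. As $m$ is bounded on $G$ uniformly in $\e$, we have $\int_G|\nabla u|^2\le C_GX$, and the proposition follows.
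\end{proof}

\section{Thin walls that carry exactly the preferred twist}

Let $S=\partial\Omega$ if $d=3$, and $S=\partial\Omega\times(\R/\mathbb Z)$ if $d=2$. In the second case all data will be independent of $x_3$, and by uniqueness so will all solutions. In the collar the volume form is $J(x,y)\,dy\wedge dA$, where $dA$ is the area form of $S$ and $J=1+O(y)$. We let $i$ act on one-forms on $S$ as the rotation by a right angle for which $i\beta\wedge\beta=|\beta|^2dA$. All graphs $y=Y(x)$ are understood to lie in the collar.

A \emph{scale} is a continuous, almost everywhere positive function $\ell:S\to[0,C]$ with $|\nabla^j\ell|\le C\ell^{1-j}$ on $U=\{\ell>0\}$ for $1\le j\le k$. For a tensor field $f$ and a positive function $m$ on $U$, we write
\[
f=\OO_\ell(m)\quad\text{if}\quad|\nabla^jf|\le Cm\ell^{-j}\ \text{ for }0\le j\le k.
\]
We drop the subscript when the scale is clear. We write $f\approx m$ if in addition $f\ge m/C$. The notation $f\asymp m$ means only that $m/C\le f\le Cm$.

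The $\OO$-bounds are ordinary $C^k$ bounds on discs of radius $\ell(x)/C$ about $x$, rescaled to unit size. They behave as expected under products, and under powers when $f\approx m$. They persist when the scale is decreased. A bounded number of derivatives will be lost at each of finitely many steps. Since our data are smooth, we start with $k$ large enough and do not mention it again. Constants $C$ do not depend on $\e$ or on the parameters $\eta,\kappa$ below, while $C_\kappa$ may depend on $\kappa$. ``Small $\kappa$'' refers to a threshold determined by the constants in the hypotheses.

\subsection*{The equation on a family of layers}

As in Giroux's study of contact structures near a surface \cite{Gir}, we describe a field by its restrictions to a family of layers $y=Y(x,\eta)$, where $Y_\eta\ne0$. Let $n$ be the unit field dual to a positive multiple of
\begin{equation}\label{ansatz}
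\cos\vartheta\,(dy-dY)+\sin\vartheta\,\beta,\qquad0<\vartheta<\pi,\qquad\beta=e^{i\psi}\beta_0(x).
\end{equation}
Here $\beta_0$ is a unit one-form, and $\vartheta,\psi$ depend on $(x,\eta)$. For functions of $(x,\eta)$, the symbols $d$, $\nabla$ and $\dive$ refer to $x$. The same formula describes a field along a single graph by a pair $(\vartheta,\beta)$, which we call its \emph{trace}.

Put $h=\cot\vartheta$. Define a unit vector field $V$ by $\beta\wedge df=(V\cdot\nabla f)\,dA$, so that $d\beta=-\dive V\,dA$. The form \eqref{ansatz} is proportional to $hY_\eta\,d\eta+\beta$. The wedge product of the latter with its full exterior derivative is
\[
d\eta\wedge\big(hY_\eta\,d\beta+\beta\wedge d(hY_\eta)-\beta\wedge\beta_\eta\big).
\]
Consequently $n$ is exact if and only if
\begin{equation}\label{eq}
\frac{\psi_\eta}{Y_\eta}+V\cdot\nabla h-h\dive V+hV\cdot\nabla\log|Y_\eta|=qJ\big(h^2+|\beta-h\,dY|_Y^2\big),
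\end{equation}
where $|\cdot|_Y$ is the norm induced by the parallel surface at height $Y$. Suppose, as will always be the case, that $dY,\vartheta,\beta=\OO(1)$ and $Y_\eta=\OO(|Y_\eta|)$. Then the chain rule bounds the full Euclidean gradient of $n$ by
\begin{equation}\label{grad}
|\nabla n|\le C\Big(\frac1\ell+\frac{|\vartheta_\eta|+\sin\vartheta\,|\psi_\eta|}{|Y_\eta|}\Big).
\end{equation}

Our fields will consist of finitely many $C^1$ pieces lying between graphs. The pieces match continuously outside a closed set that is contained in finitely many Lipschitz graphs over null subsets of $S$. Such a set is $\mathcal H^2$-null, so almost every line in a given direction misses it. The field is therefore in $H^1$ as soon as each piece has finite Dirichlet integral.

We read \eqref{eq} in two ways. For given $h$, it is a Cauchy problem for $\psi$. For given $\psi$, it is a Riccati equation for $h$ on each layer separately. In the second reading we substitute
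\begin{equation}\label{subst}
h=\frac\lambda{\kappa\ell},\qquad\psi_\eta=\frac{q\,\omega\,Y_\eta}{(\kappa\ell)^2},
\end{equation}
with a constant $\kappa\in(0,1)$, and obtain
\begin{equation}\label{ric}
\kappa W\cdot\nabla\lambda=a\lambda^2+\kappa(b\lambda+c)-\omega,\qquad W=\frac{\ell V}q,\qquad a=J\big(1+|dY|_Y^2\big).
\end{equation}
The coefficients $b,c=\OO(1)$ are determined by $\kappa,\ell,Y,Y_\eta,\beta$ on the layer in question.

\begin{lemma}\label{riccati}
Let $W=\OO(\ell)$, $a,\omega\approx1$ and $b,c=\OO(1)$. For small $\kappa$, the differential equation in \eqref{ric} has exactly one bounded nonnegative solution on $U$, and $\lambda=\sqrt{\omega/a}+\OO(\kappa)$. If the coefficients depend on a parameter $\eta$, the following hold.
\begin{enumerate}
\item[(i)] If their $\eta$-derivatives obey the same $\OO$-bounds as the coefficients, then the $\eta$-derivatives of $\lambda-\sqrt{\omega/a}$ are $\OO(\kappa)$.
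\item[(ii)] Suppose the hypothesis of (i) holds near each $\eta$ after a dilation of the parameter. If $|W_\eta|/\ell+|\partial_\eta(a,b,c,\omega)|\le Cm$, where $m\ge1$ and $\ell|\nabla m|\le Cm$, then $|\lambda_\eta|\le Cm$.
\end{enumerate}
\end{lemma}

This is a simple instance of the persistence of normally hyperbolic invariant manifolds \cite{Fen}. We give a proof because we need the uniform bounds.

\begin{proof}
Let $\lambda_0=\sqrt{\omega/a}$, and let $\Phi_s$ be the flow of $\widetilde W=W/(2a\lambda_0)$. It is complete on $U$, since $|\widetilde W\cdot\nabla\ell|\le C\ell$. On the Banach algebra of functions that are $\OO(1)$, composition with $\Phi_s$ has norm at most $C$ for $|s|\le1$, hence at most $Ce^{C|s|}$ in general. So for small $\kappa$ the operator $\mathcal Rf=\int_0^\infty e^{-s}f\circ\Phi_{\kappa s}\,ds$ is a uniformly bounded inverse of $1-\kappa\widetilde W\cdot\nabla$. The equation for $\mu=\lambda-\lambda_0$ becomes
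\[
\mu=\mathcal R\Big[\frac{\kappa W\cdot\nabla\lambda_0-\kappa(b\lambda_0+b\mu+c)-a\mu^2}{2a\lambda_0}\Big].
\]
The right side is a contraction on a ball of radius $C\kappa$. Treating $\eta$ as an extra variable that the flow does not move gives (i).

If $\lambda'$ is another bounded nonnegative solution, then along the orbits of $W$ the difference $z=\lambda-\lambda'$ solves $\kappa\dot z=(a(\lambda+\lambda')+\kappa b)z$. The coefficient is at least $1/C$, so boundedness forces $z=0$. In (ii), the function $z=\lambda_\eta/m$ is bounded for each $\eta$ by (i). It satisfies $\kappa\dot z=(2a\lambda+O(\kappa))z+O(1)$, and the same argument gives $|z|\le C$.
\end{proof}

\subsection*{A layer of dislocations}

The next lemma is the main step. It rotates one form into another through an angle $\Delta$ that is allowed to jump across the zero set of a function $\chi$.

\begin{lemma}\label{disloc}
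Let $Z$ be Lipschitz with $dZ=\OO(1)$, let $\tau\approx\ell^2$, and let $\beta^\pm=\OO(1)$ be unit one-forms on $U$. Let $f=\OO(1)$, and assume that $\chi:=|f|$ is at most $1$ and positive a.e. Suppose that on $\{\chi>0\}$
\[
\beta^+=e^{i\Delta}\beta^-,\qquad\Delta=\OO(1),\qquad\Delta\ge c_0\,\tau/\ell^2,
\]
where $c_0$ is a large constant depending only on $q$, $S$ and $\sup|dZ|$. Then for small $\kappa$ there is an exact field between the graphs of $Z\pm\frac12\kappa^2\tau$, with traces $(\arctan(\kappa\ell),\beta^\pm)$, such that
\[
\int|\nabla n|^2\,dy\le C_\kappa\,\chi^{-1/4}\qquad\text{for a.e. }x.
\]
\end{lemma}

\begin{proof}
We use two outer families of layers, and between them a lens that is pinched where $\chi=0$.

\emph{The outer families.} For $0<\eta\le1$ and either sign, let
\[
Y=Z\pm\tfrac14\kappa^2\tau\big(\chi^2+(2-\chi^2)\eta\big),\qquad r^2=\chi^2+(1-\chi^2)\eta^{8/9}.
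\]
Then $r$ is nondecreasing in $\eta$, it equals $1$ at $\eta=1$, and $r\ge\max\{\chi,\eta^{4/9}\}$. Since $\chi^2=\OO(1)$ and $\ell|\nabla\chi^2|\le C\chi$, the function $r\ell$ is a scale, uniformly in $\eta$. We use it in place of $\ell$ in \eqref{subst} and \eqref{ric}.

Let $\omega^\pm(x)=a+\kappa(b+c)$, evaluated on the layer $\eta=1$ with $\beta=\beta^\pm$. Set
\[
\beta=e^{i\psi}\beta^\pm,\qquad\psi(x,\eta)=-\int_\eta^1\frac{q\,\omega^\pm Y_\eta}{(\kappa r\ell)^2}\,d\eta'.
\]
The integrand is $\OO_{r\ell}(r^{-2})$. Because $r$ is monotone and $\int_0^1r^{-2}d\eta\le9$, we get $\psi=\OO_{r\ell}(1)$. Lemma \ref{riccati} with $\omega=\omega^\pm$ now provides $\lambda$ on each layer, and hence an exact field. By uniqueness $\lambda=1$ at $\eta=1$, so the trace there is the required one.

Let $m=\eta^{-1/9}r^{-2}$. Both $r_\eta/r$ and $\psi_\eta$ are $\OO_{r\ell}(m)$, so Lemma \ref{riccati}(ii) gives $|\lambda_\eta|\le Cm$. As $\tan\vartheta=\kappa r\ell/\lambda$ and $|Y_\eta|\approx\kappa^2\ell^2$, estimate \eqref{grad} yields
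\begin{equation}\label{outer}
|\nabla n|\le\frac{C_\kappa\,\eta^{-1/9}}{r\ell},\qquad
\int|\nabla n|^2dy\le C_\kappa\int_0^1\frac{\eta^{-2/9}\,d\eta}{\chi^2+\eta^{8/9}}\le C_\kappa\chi^{-1/4}.
\end{equation}
For the last inequality, split the integral at $\eta=\chi^{9/4}$.

Where $\chi>0$, the weight $m$ is integrable in $\eta$. Thus $\lambda$ and $\psi$ converge as $\eta\to0$, to limits $\lambda^\pm$ and $\mp\varphi^\pm$. The limits inherit our bounds, now with the scale $\chi\ell$. Also $0\le\varphi^\pm\le\frac92q\omega^\pm\tau/\ell^2$.

\emph{The lens.} Over $\{\chi>0\}$ take $Y=Z+\frac14\kappa^2\tau\chi^2\eta$ for $|\eta|\le1$, and use the scale $\chi\ell$. At $\eta=\pm1$ we must have $\beta=e^{\mp i\varphi^\pm}\beta^\pm$ and $\lambda=\lambda^\pm$. Let $\widetilde\omega^\pm$ be the values of $\omega$ for which these data solve the equation \eqref{ric} of the lens. The coefficient $a$ is the same on both sides of each interface, so $\widetilde\omega^\pm=\omega^\pm+\OO_{\chi\ell}(\kappa)$. Put
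\[
\omega=\frac{1-\eta}2\,\widetilde\omega^-+\frac{1+\eta}2\,\widetilde\omega^++(1-\eta^2)\Lambda(x),\qquad
\psi=\varphi^-+\frac{q\tau}{4\ell^2}\int_{-1}^\eta\omega\,d\eta',\qquad\beta=e^{i\psi}\beta^-.
\]
This is consistent with \eqref{subst}. The form $\beta$ has the required value at $\eta=1$ if we define $\Lambda$ by
\[
\frac{q\tau}{4\ell^2}\Big(\widetilde\omega^-+\widetilde\omega^++\frac43\Lambda\Big)=\Delta-\varphi^--\varphi^+.
\]
Then $\Lambda=\OO_{\chi\ell}(1)$. For small $\kappa$ we have $\omega^\pm,\widetilde\omega^\pm\le2\sup a$, so $\Lambda\ge0$ provided $c_0\ge20q\sup a$. Hence $\omega\approx1$. Lemma \ref{riccati} gives an exact field in the lens, and by uniqueness it matches the outer fields. By part (i) and \eqref{grad},
\begin{equation}\label{lens}
|\nabla n|\le\frac{C_\kappa}{\chi\ell}.
\end{equation}
The thickness of the lens is at most $C(\chi\ell)^2$, so its energy per unit area is bounded.
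\end{proof}

\subsection*{Joining two traces}

We call a trace \emph{regular} if $\beta=\OO(1)$ and $\ell\nabla\vartheta=\OO(\sin\vartheta)$. We will use the following criterion. Suppose a field along a graph is given by the form $z(dy-dY)+w$, where $w$ is a nonvanishing one-form on $U$ and
\begin{equation}\label{crit}
z=\OO(1),\qquad w=\OO(|w|),\qquad z^2+|w|^2\approx1.
\end{equation}
Then its trace is regular and $\sin\vartheta\asymp|w|$. Indeed, $\beta=w/|w|$ and $\nabla\vartheta=(z\nabla|w|-|w|\nabla z)/(z^2+|w|^2)$.

\begin{proposition}\label{wall}
Let $Y^-$ be Lipschitz with $dY^-=\OO(1)$, and let $Y^+=Y^-+\kappa^2\tau$. Let $(\vartheta^\pm,\beta^\pm)$ be regular traces with
\[
\sin\vartheta^\pm\ge\frac{\kappa\ell}C,\qquad\tau\approx\ell^{3/2}\Theta^{1/2},\quad\text{where }\Theta:=\ell+\vartheta^-+\vartheta^+.
\]
If $\kappa$ is small, there is an exact field in $\{Y^-<y<Y^+\}$ with these traces and with
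\[
\int|\nabla n|^2\le C_\kappa\int_S(\Theta/\ell)^{3/2}\,dA.
\]
\end{proposition}

\begin{proof}
Split $\tau$ proportionally as $\tau^-+\tau^0+\tau^+$, with $\tau^0\approx\ell^2$ and $\tau^\pm\approx\ell^{3/2}(\vartheta^\pm)^{1/2}$. For $0\le\eta\le1$ prescribe
\[
Y=Y^-+\kappa^2\tau^-\eta,\qquad\vartheta=(1-\eta)\vartheta^-+\eta\arctan(\kappa\ell),\qquad\beta_0=\beta^-.
\]
Concavity of the sine gives $\ell\nabla\vartheta=\OO(\sin\vartheta)$ and $\sin\vartheta\ge\kappa\ell/C$. In particular $h=\OO(1/\sin\vartheta)$. Since $\vartheta\ge(1-\eta)\vartheta^-$ and $\pi-\vartheta\ge\pi\eta/2$, we also have $\sin\vartheta\ge\eta(1-\eta)\vartheta^-/C$. Taking geometric means of the two lower bounds,
\[
\frac{Y_\eta}{\ell\sin\vartheta}+\frac{Y_\eta}{\sin^2\vartheta}\le C\gamma(\eta),\qquad\gamma(\eta):=\Big(\frac\kappa{\eta(1-\eta)}\Big)^{1/2}.
\]
Thus \eqref{eq} takes the form
\[
\psi_\eta+A(x,\eta,\psi)\cdot\nabla\psi=B(x,\eta,\psi),
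\]
where $A/\ell$ and $B$ are trigonometric polynomials in $\psi$ with coefficients $\OO(\gamma)$.

We solve this equation with $\psi(\cdot,0)=0$ by means of the characteristic system $\dot x=A$, $\dot\psi=B$. We have $\int_0^1\gamma=\pi\sqrt\kappa$. By Gronwall's inequality, the map $x(0)\mapsto x(\eta)$ is within $C\sqrt\kappa$ of the identity in $C^k$ on each rescaled disc. It is therefore a diffeomorphism of $U$, and $\psi=\OO(\sqrt\kappa)$ exists up to $\eta=1$.

The equation gives $\sin\vartheta\,|\psi_\eta|/Y_\eta\le C_\kappa/\ell$, and $|\vartheta_\eta|\le C\vartheta^-$. By \eqref{grad}, the energy per unit area is at most
\[
C_\kappa\Big(\frac{\tau^-}{\ell^2}+\frac{(\vartheta^-)^2}{\tau^-}\Big)\le C_\kappa(\Theta/\ell)^{3/2}.
\]
We carry out the same construction downward from $Y^+$.

There remains a gap of thickness $\kappa^2\tau^0$, with traces $(\arctan(\kappa\ell),\widehat\beta^\pm)$, where $\widehat\beta^\pm=\OO(1)$. Let $s_0=c_0\sup\tau^0/\ell^2$. For $s\in[s_0,s_0+2\pi]$ put $f=\frac12(\widehat\beta^+-e^{is}\widehat\beta^-)$. Where $f\ne0$ there is a unique $\Delta\in(s,s+2\pi)$ with $\widehat\beta^+=e^{i\Delta}\widehat\beta^-$. It satisfies $\Delta=\OO(1)$ and $|f|=\sin\frac12(\Delta-s)$. Averaging over $s$, we find a value for which $\int_S|f|^{-1/4}dA\le C$. Lemma \ref{disloc} then fills the gap with energy at most $C_\kappa$.
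\end{proof}

\section{A spiral boundary layer leading to the upper bound}

\begin{proof}[Proof of Proposition \ref{upper}]
In Steps 1--4 we assume the following. If $d=3$, then $\Sigma_-$ consists of finitely many nondegenerate zeros of $u_0\times\nu$. If $d=2$, then $\Sigma_-=\emptyset$. Step 5 removes this assumption.

For $d=3$, let $P$ be a finite set that contains $\Sigma_-$ and meets each component of $S$. Let $\ell_*$ be smooth and positive off $P$, and equal to $\dist(\cdot,P)$ near $P$. Since $S\setminus P$ is parallelizable, it carries a unit one-form $\beta_*$. Taking its direction homogeneous of degree zero in a chart at each point of $P$, we have $\beta_*=\OO_{\ell_*}(1)$. For $d=2$, let $P=\emptyset$, $\ell_*=1$ and $\beta_*=dx_3$. In both cases $|u_0+\nu|\ge\ell_*/C$. Fix a smooth cutoff $0\le\zeta\le1$ on $S$ that equals $1$ near $P\setminus\Sigma_+$ and vanishes near $\Sigma_+$.

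\medskip
\emph{Step 1. The layer $0<y<\e$.} This is the only region where the field will not be exact. Let $\phi\ge0$ be smooth and compactly supported, with $\phi=1$ on $[0,1]$. For $\xi$ in the unit ball of $\R^3$, set
\[
\mu=(\e^{-1}+\ell_*^{-2})^{-1/2},\qquad\rho=\mu\,\phi\Big(\frac{|u_0-\nu|^2}\e\Big),\qquad
u_\e=\frac{u_0+(y/\e)\rho\,\xi}{|u_0+(y/\e)\rho\,\xi|}.
\]
We have $|\nabla^j\rho|\le C\mu^{1-j}$, so the tangential derivatives of $u_\e$ are bounded. The normal derivative is $O(\e^{-1/2})$, and it is supported where $|u_\e\times\nu|\le C\sqrt\e$. It enters the twist only through $\partial_yu_\e\cdot(u_\e\times\nu)$. Thus $|\T(u_\e)|\le C$ in this layer, and the Dirichlet integral over the layer is bounded.

Let $g=u_\e(\cdot,\e)$. We choose $\xi$ by averaging, as in the projection argument of \cite{HKL}. Since $|g-\nu|\ge\frac12|u_0\times\nu+\rho\,\xi\times\nu|$, the mean over $\xi$ of $\log|g-\nu|$ is at least $\log(|u_0\times\nu|+\rho)-C$. Also $|u_0\times\nu|+\rho\ge\ell_*(|u_0\times\nu|+\sqrt\e)/C$. Hence for some $\xi$,
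\begin{equation}\label{logg}
\int_S\log\frac1{|g-\nu|^2}\,dA\le I_\e+C.
\end{equation}

Put $\ell=(|g-\nu|^{-2}+\ell_*^{-2})^{-1/2}\asymp\min\{|g-\nu|,\ell_*\}$. On $\spt\rho$ we have $\ell\le C\mu$. So $|\nabla^jg|\le C\ell^{1-j}$ for $j\ge1$, and $\ell$ is a scale with constants independent of $\e$. Moreover $|g\times\nu|=\frac12|g-\nu||g+\nu|\ge\ell/C$. By \eqref{crit}, the trace $(\vartheta^-,\beta^-)$ of $g$ on $\{y=\e\}$ is regular, with
\begin{equation}\label{minus}
\sin\vartheta^-\ge\ell/C,\qquad\vartheta^-\asymp|g-\nu|.
\end{equation}
We also record that
\begin{equation}\label{cases}
|g-\nu|\asymp1\ \text{ and }\ \ell\asymp\ell_*\ \text{ on }\spt\zeta,\qquad|g-\nu|\asymp\ell\ \text{ on }\{\zeta<1\}.
\end{equation}

\emph{Step 2. The spiral.} For a small $\kappa$, to be fixed in Step 3, consider the layers
\[
Y=\e+\kappa^2\zeta\ell_*^{3/2}+t,\qquad t=\eta\ell_*^2,\qquad\beta=e^{\frac i2\log\eta}\beta_*,\qquad0<\eta\le\eta_1.
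\]
Then \eqref{subst} holds with the scale $\ell_*$, the small parameter $\sqrt{2q\eta}$, and $\omega=1$. We apply Lemma \ref{riccati}(i) on each dyadic interval of $\eta$, with $\log\eta$ as the parameter. The bounded variation of the small parameter on such an interval is absorbed into $W,b,c$. For a small $\eta_1$, independent of $\kappa$ and $\e$, we obtain an exact field given by
\begin{equation}\label{spiral}
dy-dY+w,\qquad w=\frac{\sqrt{2qt}}\lambda\,\beta,\qquad\lambda=a^{-1/2}+\OO_{\ell_*}(\sqrt\eta).
\end{equation}
The last bound is stable under $\eta\partial_\eta$. By \eqref{grad}, $|\nabla n|\le C/\sqrt t$.

Off $\spt\zeta$ we have $dY=\eta\,d(\ell_*^2)$, $a=1+O(\e+\eta)$ and $\eta a_\eta=O(\eta)$. Therefore
\[
\partial_yw=\frac{1+i}{2t}\sqrt{2qt}\,\beta+O\Big(\frac{\e+\sqrt\eta}{\sqrt t}\Big).
\]
All other contributions to $\nabla n$ are $O(1/\ell_*)=O(\sqrt{\eta/t})$. So off $\spt\zeta$,
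\begin{equation}\label{density}
J|\nabla n|^2\le\frac qt\big(1+C\e+C\sqrt\eta\big),\qquad|\dive n|\le\frac C{\ell_*}.
\end{equation}
For the second bound we used $\nu\cdot\partial_yn=(\nu-n)\cdot\partial_yn$ and $|\nu-n|\le C\sqrt t$.

We use the spiral only where $\eta\ge\eta_0(x):=\kappa^2\ell^2/\ell_*^2$, and we take $\kappa^2<\eta_1/2$. Along normals $dy/t=d\eta/\eta$. Over $\spt\zeta$, the energy per unit area is at most $C_\kappa$ by \eqref{cases}. Elsewhere it is at most $q(1+C\e)\log(\ell_*^2/\ell^2)+C_\kappa$ by \eqref{density}. Since $\ell_*^2/\ell^2\le C/|g-\nu|^2$, estimate \eqref{logg} gives
\begin{equation}\label{spiralenergy}
\int_{\{\eta_0<\eta<\eta_1\}}|\nabla n|^2\le qI_\e+C_\kappa,\qquad\int_{\{\eta_0<\eta<\eta_1\}}(\dive n)^2\le C_\kappa.
\end{equation}

\emph{Step 3. Joining $g$ to the spiral.} The surface $\eta=\eta_0(x)$ is the graph of
\[
Y^+=\e+\kappa^2\tau,\qquad\tau=\ell^2+\zeta\ell_*^{3/2}.
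\]
Along it, \eqref{spiral} equals $dy-dY^++w^+$, where $w^+=w+\ell_*^2\,d\eta_0$. Here $w=\OO_\ell(\kappa\ell)$ and $|w|\asymp\kappa\ell$, whereas $\ell_*^2\,d\eta_0=\OO_\ell(\kappa^2\ell)$. By \eqref{crit}, the trace is regular and $\vartheta^+\asymp\sin\vartheta^+\asymp\kappa\ell$, uniformly for small $\kappa$.

By \eqref{minus} and \eqref{cases}, we have $\Theta\asymp|g-\nu|$, $\tau\approx\ell^{3/2}\Theta^{1/2}$ and $\Theta/\ell\le C/\ell_*$. We now fix $\kappa$, independently of $\e$, so that Proposition \ref{wall} applies with $Y^-=\e$. The resulting wall has energy at most $C\int_S\ell_*^{-3/2}dA<\infty$. From here on, constants may depend on $\eta_1$ and $\kappa$.

\medskip
\emph{Step 4. Joining the spiral to a helix.} The function $Y_1=Y(\cdot,\eta_1)$ is $C^1$ and is smooth off $P$. It depends on $\e$ only through an additive constant. For a helix $n_h$, let $w_h$ be the pullback to $S$, by the graph of $Y_1$, of its dual one-form. We first take $\e=0$.

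If $d=3$, rotating a helix about a point moves its value at that point over all of $\Sp^2$. By parametric transversality, we can choose $n_h$ so that $w_h$ has a finite set $P'$ of zeros, all nondegenerate and none in $P$. If $d=2$, the axis of the helix must lie in the plane. By Sard's theorem we choose it tangent to the graph at only finitely many points. We then choose the phase so that $n_h\cdot e_3\ne0$ at those points, which gives $P'=\emptyset$. These properties persist, with uniform constants, for small $\e$.

Thus $\ell'=\ell_*|w_h|$ is a scale, comparable to the distance from $P\cup P'$ near that set. Let $\zeta'$ be a cutoff equal to $1$ near $P'$ and to $0$ near $P$. For a new small parameter $\kappa'$, put
\[
Y^-=Y_1-\kappa'^2\zeta'\ell'^{3/2},\qquad Y^+=Y_1+\kappa'^2(1-\zeta')\ell'^{3/2}.
\]
We take the trace of the spiral on $Y^-$ and the trace of $n_h$ on $Y^+$.

Near $P$ the first trace is taken on the layer $\eta=\eta_1$, where $|w|\asymp\ell_*$. Elsewhere its tangential part is an $\OO_{\ell'}(\kappa'^2)$ perturbation of a form that is bounded away from zero. In the same way, the tangential part of the second trace equals $w_h$ near $P'$, and elsewhere it is a small perturbation of a form bounded away from zero. So for small $\kappa'$ both traces are regular for the scale $\ell'$, with $\sin\vartheta^-\asymp\ell_*$ and $\sin\vartheta^+\asymp|w_h|$. In particular $\Theta\asymp1$.

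For a fixed small $\kappa'$, Proposition \ref{wall} gives a second wall, lying above the first, with energy at most $C\int_S\ell'^{-3/2}dA\le C$. We use the spiral between the two walls, and $n_h$ in the rest of $\Omega$. Together with Step 1 and \eqref{spiralenergy}, this proves the three estimates under our assumption on $\Sigma_-$.

\medskip
\emph{Step 5. General data.} Choose a smooth function $F$ on $\R^d$ with $\pm F>0$ on $\Sigma_\pm$, such that $0$ is a regular value of $F$ and of $F|_{\partial\Omega}$. Near $\Gamma=\partial\Omega\cap\{F=0\}$ the datum $u_0$ is nowhere normal. In \eqref{eq} take $Y=\eta$ and $\vartheta$ independent of $\eta$, and solve the Cauchy problem for $\psi$. This extends $u_0$ to a smooth exact field $n_1$ in a neighborhood $N$ of $\Gamma$. Since $\Sp^2$ is simply connected, after shrinking $N$ we can extend $n_1$ as a smooth unit field to a neighborhood of $\overline\Omega\cap\{F=0\}$.

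Round off the corners of $\Omega\cap\{\pm F>0\}$ inside $N$. We obtain disjoint smooth open sets $D_\pm\subset\Omega$ whose closures cover $\Omega\setminus N$. On $\partial D_\pm$ we prescribe $u_0$ at points of $\partial\Omega$, and $n_1$ at points of $\Omega$.

Consider the set of pairs $(X,\xi)\in\Omega\times\Sp^{d-1}$ with $n_1(X)=\pm\xi$. For $d=3$ it is a submanifold of codimension two. For $d=2$ the same is true provided $0$ is a regular value of $n_1\cdot e_3$. This is automatic where $\T(n_1)\ne0$, and we arrange it elsewhere by a perturbation. Now move $D_\pm$ by a generic small diffeomorphism that is compactly supported in $\Omega$. By transversality, $n_1$ is then normal to $\partial D_\pm\cap\Omega$ only at finitely many nondegenerate points if $d=3$, and nowhere if $d=2$. No perturbation is needed where these surfaces approach $\partial\Omega$, because $u_0$ is not normal there.

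Steps 1--4 now apply in $D_+$. They apply in $D_-$ after we change the sign of the field, which does not affect the twist. We use $n_1$ in the remainder of $\Omega$. The parts of $\partial D_\pm$ inside $\Omega$ contribute a bounded amount to the boundary integrals. Hence the two boundary integrals add up to at most $I_\e+C$. This completes the proof, and with it the proof of Theorem \ref{main}.
\end{proof}

\section{$\Gamma$-convergence of $E_\e$}

We set $E_\e=+\infty$ on $L^2(\Omega;\R^3)\setminus\A$, and we take all $\Gamma$-limits in $L^2$. Let
\[
\Cq:=\{n\in\A:\ |n|=1\text{ and }n\cdot\curl n=q\text{ a.e.}\}.
\]

\begin{theorem}\label{gconv}
Let $d=2$ or $3$.
\begin{enumerate}
\item[(i)] The class $\Cq$ is nonempty if and only if $\log|u_0\times\nu|\in L^1(\partial\Omega)$. In that case $E_\e/\e$ $\Gamma$-converges to the functional equal to $\frac12\int_\Omega|\nabla n|^2$ on $\Cq$ and to $+\infty$ elsewhere. Along a subsequence, minimizers converge strongly in $H^1$ to a minimizer of this functional.
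\item[(ii)] Let $u_0$ be any smooth datum, and let $\gamma_\e\le1$ with $\gamma_\e/\e\to\infty$. Then $(E_\e-\min E_\e)/\gamma_\e$ $\Gamma$-converges to the functional equal to $0$ on $L^2(\Omega;\Sp^2)$ and to $+\infty$ elsewhere. In particular, so does $E_\e$.
\end{enumerate}
\end{theorem}

The accompanying compactness result holds even when $\Cq$ is empty.

\begin{theorem}\label{cpt}
If $E_\e(u_\e)\le\min E_\e+C\e$, then a subsequence converges to an exact field, strongly in $L^2(\Omega)$ and weakly in $H^1_{\rm loc}(\overline\Omega\setminus\Sigma)$.
\end{theorem}

\begin{remark}
The criterion in (i) involves neither $q$, nor the size or topology of $\Omega$, nor the degree of $u_0$. It holds for generic data. It can fail even when $\Sigma$ is a single point, for instance if $d=2$ and $|u_0\times\nu|=e^{-1/|s|}$ in terms of arclength. When it fails, we do not know a variational characterization of the limit in Theorem \ref{cpt}.
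\end{remark}

\begin{proof}[Proof of Theorem \ref{cpt}]
Theorem \ref{main} and Proposition \ref{lower} bound $\nabla u_\e$ in $L^2$ on compact subsets of $\overline\Omega\setminus\Sigma$. Since $u_\e$ is also bounded in $L^4(\Omega)$, a subsequence converges as stated. As $E_\e(u_\e)\to0$, we have $|u_\e|\to1$ and $\T(u_\e)\to q$ in $L^2$. Hence the limit is exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gconv}]
(i) If $n\in\Cq$, then $E_\e(n)=\frac\e2\int|\nabla n|^2$. Conversely, any family with $E_\e\le C\e$ has a weak $H^1$ limit point in $\Cq$. Thus $\Cq\ne\emptyset$ exactly when $\min E_\e=O(\e)$. By Theorem \ref{main} and monotone convergence, this is equivalent to $I_0<\infty$. The lower bound in the $\Gamma$-limit is weak lower semicontinuity, and constant sequences are recovery sequences. Minimizers satisfy $\int|\nabla u_\e|^2\le\inf_\Cq\int|\nabla n|^2$, so their weak convergence is strong.

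(ii) The lower bound is immediate from the potential term. For the upper bound, let $u\in L^2(\Omega;\Sp^2)$ and $\delta>0$. Every unit vector is the value of some helix at a given point, also when $d=2$. By the Lebesgue and Vitali theorems, there are finitely many disjoint closed balls $B_j\subset\Omega$ and helices $n_j$ with
\[
\sum_j\int_{B_j}|u-n_j|^2+4\Big|\Omega\setminus\bigcup_jB_j\Big|<\delta.
\]
As in Step 4, we may assume that $n_j$ is normal to $\partial B_j$ at most at finitely many nondegenerate points. Apply Proposition \ref{upper} in $\Omega\setminus\bigcup_jB_j$, with data $u_0$ and $n_j$, and fill each $B_j$ with $n_j$. The resulting unit fields satisfy $\|u_\e-u\|_{L^2}^2<\delta$ and $E_\e(u_\e)\le\min E_\e+C_\delta\,\e$. A diagonal argument finishes the proof.
\end{proof}

In the plane, the constraint forces a pattern. Let $j_0\simeq2.405$ be the first zero of the Bessel function $J_0$.

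\begin{theorem}\label{fingers}
Let $d=2$, and let $n\in H^1_{\rm loc}(\Omega)$ be exact. If $n_3$ does not change sign on an open set $D\subset\Omega$, then the first Dirichlet eigenvalue of $D$ is at least $q^2$.

Consequently, let $u_\e$ be as in Theorem \ref{cpt} and let $r>j_0/q$. Then there is $c>0$ such that, for small $\e$, each of the sets $\{\pm u_\e\cdot e_3>c\}$ meets every disc of radius $r$ contained in $\Omega$ in a set of area at least $c$.
\end{theorem}

\begin{proof}
We may assume that $f=n_3\ge0$ on $D$. With $X=(-n_2,n_1)$ we have $X\cdot\nabla f-f\dive X=q$ and $|X|^2=1-f^2$. For $\delta>0$ it follows that
\[
\dive\frac X{f+\delta}=\frac{\delta\dive X-q}{(f+\delta)^2}.
\]
Testing with $\phi^2$, where $\phi\in C_c^\infty(D)$, gives
\[
q\int\frac{\phi^2}{(f+\delta)^2}=\int\frac{2\phi\,\nabla\phi\cdot X}{f+\delta}+\int\frac{\delta\,\phi^2\dive X}{(f+\delta)^2}.
\]
The right side is at most $C\|\phi/(f+\delta)\|_{L^2}$, so $\phi/f\in L^2$. The last integral then tends to zero with $\delta$, by dominated convergence. By Young's inequality,
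\[
q\int\frac{\phi^2}{f^2}\le\frac1q\int|\nabla\phi|^2+q\int\frac{\phi^2(1-f^2)}{f^2}.
\]
That is, $q^2\int\phi^2\le\int|\nabla\phi|^2$.

If the second assertion failed, Theorem \ref{cpt} would produce an exact field whose third component has one sign on a disc of radius $r$. The first eigenvalue of that disc is $j_0^2/r^2<q^2$, a contradiction.
\end{proof}

The constant $q^2$ is sharp, since the nodal domains of a helix are strips of width $\pi/q$.

\section{An energy barrier of order at most $\e$}

Now let $\Omega=(\R/\mathbb Z)^{d-1}\times(0,1)$, and let $u_0$ be constant and tangential on each of the two plates. For $d=2$ this is the geometry of the simulation in \cite{GNS}. We take $S$ to be a flat torus and $y\in(0,1)$.

By \eqref{eq}, every $h\in H^1_0(0,1)$ determines an exact field depending only on $y$, through $\psi'=q(1+h^2)$. Let $\alpha$ be the angle from the lower boundary value to the upper one. Let $\mathcal S_M\subset\Cq$ be the set of these fields with total rotation
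\[
q\int_0^1(1+h^2)\,dy=2\pi M+\alpha.
\]
The integer $M$ counts the full turns of the director between the plates.

\begin{theorem}\label{barrier}
Suppose that $2\pi M_j+\alpha>q$ for $j=1,2$. Then any element of $\mathcal S_{M_1}$ can be joined to any element of $\mathcal S_{M_2}$ by an $H^1$-continuous path in $\Cq$. The path does not depend on $\e$, and $E_\e\le C\e$ along it.
\end{theorem}

\begin{remark}
In the two-component model the corresponding barrier is of order one \cite[Theorem 4.1]{GNS}. Among smooth fields, the layer number cannot change unless the twist vanishes somewhere \cite{Mac}. Theorem \ref{barrier} shows that this conservation law fails in the energy space, and that the barrier stays bounded as $K_2\to\infty$ in \eqref{OF}.
\end{remark}

\begin{proof}
If $2\pi M+\alpha>q$, the admissible functions $h$ form an $L^2$-sphere in $H^1_0(0,1)$. So $\mathcal S_M$ is path connected, and it suffices to join one element of $\mathcal S_M$ to one element of $\mathcal S_{M+1}$.

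Choose a constant $\tau>0$ with $c_0\tau<2\pi M+\alpha-q$. For $s\in[-1,1]$, apply Lemma \ref{disloc} with $\ell=1$, $Z=1/2$, constant forms $\beta^-$ and $\beta^+=e^{ic_0\tau}\beta^-$, and
\[
f_s=s+\tfrac12(1-s^2)\cos2\pi x_1,\qquad\Delta=c_0\tau+2\pi\,\mathbf 1_{\{f_s>0\}}.
\]
One value of $\kappa$ serves for all $s$, and the traces do not depend on $s$. Outside the layer we use a fixed exact field depending only on $y$. We choose it with $h=0$ on the plates, $h=1/\kappa$ on the faces of the layer, and total rotation $2\pi M+\alpha-c_0\tau$. This is possible because that number exceeds $q$. The choice determines $\beta^-$, and we obtain fields $n_s\in\Cq$.

For $s=\pm1$ we have $\chi\equiv1$. The field then depends only on $y$, and it rotates by $\Delta$ across the layer. Hence $n_{-1}\in\mathcal S_M$ and $n_1\in\mathcal S_{M+1}$.

It remains to check continuity. The zeros of $f_s$ are at most double, so $\int|f_s|^{-1/3}dx_1\le C$ uniformly in $s$. For $p=31/15$, the pointwise bounds in \eqref{outer} and \eqref{lens} give $\int|\nabla n_s|^pdy\le C|f_s|^{-1/3}$. Thus $n_s$ is bounded in $W^{1,p}$ with $p>2$.

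Let $s\to s_0$. In the outer families the coefficients of \eqref{ric} converge locally. By the uniform bounds and the uniqueness in Lemma \ref{riccati}, so do the solutions, together with their first derivatives. The integrable bound on $\lambda_\eta$ shows that the end values $\lambda^\pm$ converge on $\{f_{s_0}\ne0\}$, so the same argument applies in the lens. Therefore $\nabla n_s\to\nabla n_{s_0}$ almost everywhere, and hence in $L^2$.
\end{proof}

\section{The case of the Oseen--Frank energy}

Our test fields have unit length, so the estimates also apply to the unrelaxed energy \eqref{OF}.

\begin{theorem}
Fix $K_1,K_3>0$, and let $\Omega$ and $u_0$ be as in Theorem \ref{main}. As $K_2\to\infty$, the minimum of $F_{OF}$ over the unit fields in $\A$ satisfies
\[
\frac q2\min\{K_1,K_3\}\,I_{1/K_2}-C\le\min F_{OF}\le\frac q2K_3\,I_{1/K_2}+C.
\]
In particular, it stays bounded if and only if $\log|u_0\times\nu|\in L^1(\partial\Omega)$.
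\end{theorem}

\begin{proof}
Let $\e=1/K_2$. The upper bound follows from Proposition \ref{upper}, since $|n\times\curl n|=|(n\cdot\nabla)n|\le|\nabla n|$ for unit fields.

For the lower bound, recall that for unit fields
\[
\int_\Omega|\nabla n|^2-(\dive n)^2-\T(n)^2-|n\times\curl n|^2
\]
depends only on $u_0$, cf.\ \cite{HKL}. Let $K=\min\{K_1,K_3\}$ and $K_2\ge4K$. Using $\T^2\le2(\T-q)^2+2q^2$, we find
\[
F_{OF}(n)\ge\frac K2\int_\Omega|\nabla n|^2+\frac{K_2}4\int_\Omega(\T(n)-q)^2-C=\frac K\e E_\e(n)-C,
\]
where $L=1/(2K)$. Now apply Theorem \ref{main}.
\end{proof}

When $K_1\ge K_3$ the two bounds agree. For normal anchoring on all of $\partial\Omega$, including the spherical droplets considered in \cite{PA}, they then give
\[
\min F_{OF}=\frac q2K_3\,\mathcal H^{d-1}(\partial\Omega)\log K_2+O(1).
\]
We have not determined the sharp constant when $K_1<K_3$.

\end{document}
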